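\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rm}{\mathbb{R}}

\title{\LARGE \bf Correlated Equilibria in Continuous Games:\\ a Short Proof of the Test Function Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stein, Parrilo, and Ozdaglar characterized the $\epsilon$-correlated equilibria of a continuous game by inequalities involving any one of five classes of test functions. We give a short proof of their theorem in its full generality. Each direction rests on a single formula, which handles all five classes at once. The only test functions we need to approximate are characteristic functions of sets, and these can be treated one at a time.
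\end{abstract}

\section{Introduction}

Whether a distribution is a correlated equilibrium of a finite game can be decided by checking finitely many linear inequalities. When the strategy sets are infinite, the definition instead quantifies over all measurable rules for departing from a recommendation. These rules enter by composition with the utilities, which makes the definition awkward both for taking limits and for computing.

Stein, Parrilo, and Ozdaglar \cite[Theorem 2.10]{spo} showed that composition can be replaced by multiplication. It is enough to consider finitely many fixed deviations at a time and to weight their gains by nonnegative test functions whose sum is at most one. Continuous test functions yield weak* compactness of the equilibrium set, and squares of polynomials yield semidefinite relaxations of it.

Their proof moves along a chain, from departure functions to simple departure functions and then to simple, measurable, continuous, and squared polynomial test functions. Much of the effort goes into the bound on the sum. Approximating the test functions separately may violate it, so the last two links each need a lemma on simultaneous approximation, a renormalization, and an estimate of the resulting error.

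\paragraph{Contributions} We prove the same theorem without this chain. Two observations make this possible.

\begin{itemize}
\item First, a family of test functions is a lottery over departure functions. Necessity of the test inequalities is then one application of Fubini's theorem. This also gives the inequalities a game theoretic meaning: they bound the gain from randomized deviations.

\item Second, the bound on the sum can be made automatic. For \emph{any} functions $p^1,\ldots,p^k$ with values in $[0,1]$, the functions
\[
f^j=\Big(p^j\prod_{l<j}(1-p^l)\Big)^2
\]
are squares and sum to at most one. If the $p^j$ tend to the characteristic functions of the sets in a cover, the $f^j$ tend to those of a partition refining it. Sufficiency therefore reduces to approximating a single set.
\end{itemize}

The complete argument, including its one lemma, is in Section \ref{sec:proof}. It needs neither Lusin's theorem nor signed measures, and it invokes no result of \cite{spo}. Table \ref{tab:compare} shows what becomes of each step of the original proof.

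\begin{table}[t]
\begin{center}
\small
\begin{tabular}{p{0.25\textwidth}|p{0.42\textwidth}|p{0.22\textwidth}|}
Step & Proof in \cite{spo} & Proof here\\
\hline
Necessity & Common partition, best deviation on each cell, limit of simple functions & Identity \eqref{eq:lottery}\\
\hline
Reduction to finitely many deviations & Finite open cover (Lemma 2.11) & The same cover\\
\hline
Sufficiency of continuous functions & Simultaneous Lusin theorem (Lemma 2.12), error estimate with signed measures & Formula \eqref{eq:product} and Lemma \ref{lem:set}\\
\hline
Sufficiency of squares of polynomials & Simultaneous approximation through square roots and rescaling (Lemma 2.13), second error estimate & The same formula and lemma\\
\hline
\end{tabular}
\end{center}
\caption{The two proofs, step by step. Lemma numbers in the middle column refer to \cite{spo}.}
\label{tab:compare}
\end{table}

\paragraph{Related literature} We draw on two bodies of work. The first concerns correlated equilibria, which were introduced by Aumann \cite{aumann74}.

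\begin{itemize}
\item Hart and Schmeidler \cite{hs} define correlated equilibria of infinite games through measurable departure functions, and prove existence for continuous games on compact Hausdorff spaces. In this setting, the use of regularity to pass from Borel sets to continuous functions goes back to their limiting argument.

\item Stoltz and Lugosi \cite{sl} study when smaller classes of departure functions define the same equilibria. Their reduction to departure functions with finite range reappears as \cite[Lemma 2.11]{spo}. Our sufficiency proof begins with the compactness argument behind that lemma, which we give in full.

\item The closest work is \cite{spo}. The theorem is due to its authors, and theirs is the only earlier proof of the full statement that we know of.

\item Recent papers treat other reformulations of exact correlated equilibrium. Soleymani, Farina, and Jaillet \cite[Theorem 10.8]{sfj} replace measurable deviations by smooth ones when the strategy sets are intervals. Zoble \cite{zoble} compares the departure function definition with a conditional best response definition on Polish spaces. We do not use these results.
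\end{itemize}

The second supplies our two formulas, which are classical in other contexts. What we add is the observation that they replace the chain of approximations.

\begin{itemize}
\item Representing a randomized decision rule as a mixture of pure rules is a standard device; see Wald and Wolfowitz \cite{ww} and Aumann \cite{aumann64}. We need only its most elementary case, which we prove directly.

\item The products $p^j\prod_{l<j}(1-p^l)$ are the textbook construction of a partition of unity \cite[Theorem 2.13]{rudin}, known in probability as stick breaking. They suit our purpose because they involve no division, so they preserve polynomials. Squaring them is harmless because their limits take only the values $0$ and $1$.
\end{itemize}

Section \ref{sec:char} states and proves the theorem, and Section \ref{sec:future} raises two questions. The appendix records the standard facts we use.

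\section{Characterization of Correlated Equilibria}
\label{sec:char}

Given sets $C_i$ indexed by the players, we write $C=\prod_i C_i$ and $C_{-i}=\prod_{l\neq i}C_l$, and split a point of $C$ as $s=(s_i,s_{-i})$. Products carry the product topology, and measurable means Borel. The characteristic function of a set $B$ is $\chi_B$. The superscripts $j,k,l,r$ are indices.

We write $\Delta(C)$ for the regular Borel probability measures on $C$. Regularity will be used in the following form: the measure of a Borel set is the supremum of the measures of its compact subsets.

\subsection{Continuous Games}

The setting is that of \cite{spo}.

\begin{definition}
In a \textbf{continuous game}, each member $i$ of a finite or infinite set of players has a nonempty compact Hausdorff strategy space $C_i$ and a continuous utility $u_i:C\to\Rm$. The \textbf{gain} of player $i$ from switching to $t\in C_i$ at the profile $s\in C$ is
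\[
g_i(t,s)=u_i(t,s_{-i})-u_i(s).
\]
\end{definition}

The gain is continuous and bounded on $C_i\times C$, and $g_i(s_i,s)=0$.

\begin{definition}
\label{def:ce}
A \textbf{departure function} for player $i$ is a measurable map $\zeta:C_i\to C_i$. For $\epsilon\geq0$, we call $\pi\in\Delta(C)$ an \textbf{$\epsilon$-correlated equilibrium} if
\[
\int g_i(\zeta(s_i),s)\,d\pi(s)\leq\epsilon
\]
for every player $i$ and every departure function $\zeta$ of that player.
\end{definition}

\begin{theorem}[Stein, Parrilo, and Ozdaglar]
\label{thm:main}
Fix a continuous game, a number $\epsilon\geq0$, and any one of the following classes of functions:
\begin{enumerate}
\item scalar multiples of characteristic functions of measurable sets;
\item measurable functions with finite range;
\item measurable functions;
\item continuous functions;
\item squares of polynomials, provided each $C_i$ is a subset of a Euclidean space.
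\end{enumerate}
Then $\pi\in\Delta(C)$ is an $\epsilon$-correlated equilibrium if and only if
\begin{equation}
\label{eq:test}
\sum_{j=1}^k\int f^j(s_i)\,g_i(t^j,s)\,d\pi(s)\leq\epsilon
\end{equation}
for every player $i$, every $k\geq1$, all $t^1,\ldots,t^k\in C_i$, and all $f^1,\ldots,f^k:C_i\to[0,1]$ in the chosen class with $\sum_j f^j\leq1$ on $C_i$.
\end{theorem}

\subsection{Proof of the Characterization}
\label{sec:proof}

The proof uses one standard approximation fact, which concerns a single set.

\begin{lemma}
\label{lem:set}
Let $\pi\in\Delta(C)$ and let $B\subseteq C_i$ be measurable. There are continuous functions $p_m:C_i\to[0,1]$ such that $p_m(s_i)\to\chi_B(s_i)$ for $\pi$-almost every $s$. If $C_i\subset\Rm^d$, they can be taken to be polynomials.
\end{lemma}

\begin{proof}
By regularity there are increasing sequences of compact sets $K_m\subseteq B\times C_{-i}$ and $L_m\subseteq(C_i\setminus B)\times C_{-i}$ with $\pi(K_m\cup L_m)\to1$. The projections of $K_m$ and $L_m$ to $C_i$ are compact and disjoint, so Urysohn's lemma gives a continuous $p_m:C_i\to[0,1]$ equal to $1$ on the first and $0$ on the second. Almost every $s$ lies in $K_m\cup L_m$ for all large $m$, and then $p_m(s_i)=\chi_B(s_i)$.

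If $C_i\subset\Rm^d$, the Weierstrass theorem gives a polynomial $q_m$ within $1/m$ of $p_m$ on $C_i$. The polynomial $(mq_m+1)/(m+2)$ maps $C_i$ into $[0,1]$ and is within $2/(m+2)$ of $p_m$, so it can replace $p_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a player $i$ and write $g=g_i$.

\medskip
\noindent\emph{Necessity.} Let $\pi$ be an $\epsilon$-correlated equilibrium, and let $t^j$ and $f^j$ be as in the theorem. Put $F^0=0$ and $F^j=f^1+\cdots+f^j$. In every class these functions are measurable, so for each $r\in[0,1)$ we obtain a departure function
\[
\zeta^r(x)=
\begin{cases}
t^j & \text{if } F^{j-1}(x)\leq r<F^j(x),\\
x & \text{if } r\geq F^k(x).
\end{cases}
\]
The function $(r,s)\mapsto g(\zeta^r(s_i),s)$ equals $g(t^j,s)$ where $F^{j-1}(s_i)\leq r<F^j(s_i)$, and vanishes outside these $k$ sets. It is therefore bounded and measurable for the product $\sigma$-algebra. Since $F^k\leq1$, for fixed $s$ the $j$th case occupies a subinterval of $[0,1)$ of length $f^j(s_i)$. By Fubini's theorem,
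\begin{equation}
\label{eq:lottery}
\sum_{j=1}^k\int f^j(s_i)\,g(t^j,s)\,d\pi(s)=\int_0^1\!\!\int g(\zeta^r(s_i),s)\,d\pi(s)\,dr\leq\epsilon.
\end{equation}

\medskip
\noindent\emph{Sufficiency.} Assume \eqref{eq:test} for the chosen class, and fix a departure function $\zeta$ and $\delta>0$. Since $g$ is continuous and $C$ is compact, the tube lemma gives each $t\in C_i$ an open neighborhood $U$ such that $|g(t',s)-g(t,s)|<\delta$ for all $t'\in U$ and $s\in C$. Finitely many of these neighborhoods, say $U^1,\ldots,U^k$ around $t^1,\ldots,t^k$, cover $C_i$. So do the measurable sets $B^j=\zeta^{-1}(U^j)$. If $J(x)$ is the least $j$ with $x\in B^j$, then\footnote{The derivation of \eqref{eq:close} does not use \eqref{eq:test}. It exhibits the integrand in Definition \ref{def:ce} as a uniform limit of measurable functions, so that integral is defined even when the strategy spaces are not metrizable.}
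\begin{equation}
\label{eq:close}
\big|g(\zeta(s_i),s)-g(t^{J(s_i)},s)\big|<\delta\qquad\text{for all }s\in C.
\end{equation}

For classes 1--3 let $p_m^j=\chi_{B^j}$ for all $m$. For class 4 or 5, let $p_m^j$ be the continuous functions or the polynomials, respectively, that Lemma \ref{lem:set} provides for $B^j$. In every case
\begin{equation}
\label{eq:product}
f_m^j=\Big(p_m^j\prod_{l<j}(1-p_m^l)\Big)^2
\end{equation}
belongs to the chosen class; in classes 1--3 it is a characteristic function. Squaring does not increase a number in $[0,1]$, and the unsquared terms telescope, so
\[
\sum_{j=1}^k f_m^j\leq\sum_{j=1}^k p_m^j\prod_{l<j}(1-p_m^l)=1-\prod_{l=1}^k(1-p_m^l)\leq1.
\]
Thus \eqref{eq:test} applies to $f_m^1,\ldots,f_m^k$. For almost every $s$ we have $p_m^j(s_i)\to\chi_{B^j}(s_i)$ for all $j$, and then $f_m^j(s_i)$ tends to $1$ if $j=J(s_i)$ and to $0$ otherwise. By \eqref{eq:close} and bounded convergence,
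\begin{align*}
\int g(\zeta(s_i),s)\,d\pi(s)-\delta
&\leq\int g(t^{J(s_i)},s)\,d\pi(s)\\
&=\lim_{m\to\infty}\sum_{j=1}^k\int f_m^j(s_i)\,g(t^j,s)\,d\pi(s)\leq\epsilon.
\end{align*}
This holds for every $\delta>0$, so $\zeta$ gains at most $\epsilon$.
\end{proof}

By \eqref{eq:lottery}, the left side of \eqref{eq:test} is the expected gain of a player who, when told to play $x$, switches to $t^j$ with probability $f^j(x)$ and obeys with the remaining probability. The theorem says that the supremum of this gain is the same whether the switching probabilities are merely measurable or are required to be continuous or squares of polynomials.

The consequences drawn in \cite[Corollaries 2.14--2.16]{spo} depend on the theorem only through its statement, so they follow as before. These are the reduction to one test function when $\epsilon=0$, weak* compactness of the set of $\epsilon$-correlated equilibria, and the fact that limit points of increasingly accurate approximate equilibria are exact.

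\section{Future Work}
\label{sec:future}

The proof gives no bound on the degree of the polynomials needed to detect a profitable deviation. No fixed degree characterizes exact equilibria in general, since these need not be describable by finitely many moments \cite{sop}. However, \eqref{eq:product} gives $\deg f_m^j\leq2\sum_{l\leq j}\deg p_m^l$, so estimates for single sets would carry over to whole families. Which assumptions on $\pi$ lead to useful rates in this way?

Continuity of the utilities was used only to make the gains bounded and measurable and to obtain \eqref{eq:close}. It would be interesting to know exactly which discontinuous games admit the same characterization.

\appendix
\section{Standard facts and explicit separating polynomials}

Besides Fubini's theorem and the bounded convergence theorem, both for bounded functions on probability spaces, Section \ref{sec:proof} uses three textbook results \cite{folland,munkres}.

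\begin{itemize}
\item \emph{Tube lemma.} If $Y$ is compact and an open subset of $X\times Y$ contains $\{x\}\times Y$, then it contains $U\times Y$ for some open neighborhood $U$ of $x$.
\item \emph{Urysohn's lemma.} If $K$ and $L$ are disjoint compact subsets of a compact Hausdorff space $X$, some continuous $p:X\to[0,1]$ equals $1$ on $K$ and $0$ on $L$.
\item \emph{Weierstrass theorem.} A continuous real function on a compact subset of $\Rm^d$ is a uniform limit of polynomials.
\end{itemize}

The last of these is only a convenience. The polynomial case of Lemma \ref{lem:set} also follows by applying the next proposition, with $\eta=1/m$, to the projections of $K_m$ and $L_m$. The polynomials $(1-y^N)^{2^N}$ in its proof are borrowed from elementary proofs of the Weierstrass and Stone--Weierstrass theorems \cite{kuhn,bd}.

\begin{proposition}
Let $K$ and $L$ be disjoint compact subsets of a compact set $X\subset\Rm^d$, and let $\eta>0$. Some polynomial maps $X$ into $[0,1]$, is at least $1-\eta$ on $K$, and is at most $\eta$ on $L$.
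\end{proposition}

\begin{proof}
If $K$ or $L$ is empty, a constant will do. Otherwise let $\rho>0$ be the distance between them, and choose $a_1,\ldots,a_b\in K$ such that every point of $K$ is within $\rho/2$ of some $a_l$. For small $c>0$ the polynomials $q_l(x)=\frac12+c\big(\frac{\rho^2}{2}-\|x-a_l\|^2\big)$ map $X$ into $[0,1]$. Hence so does
\[
P_N=1-\prod_{l=1}^b\big(1-(q_l)^N\big)^{2^N}.
\]
At each point of $K$ we have $2q_l\geq1+c\rho^2/2$ for some $l$, so $1-P_N\leq\exp\big(-(1+c\rho^2/2)^N\big)$. On $L$ we have $0\leq2q_l\leq1-c\rho^2$ for every $l$, so $P_N\leq\sum_l(2q_l)^N\leq b(1-c\rho^2)^N$. Both bounds are below $\eta$ for large $N$.
\end{proof}

\end{document}
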